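\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,comma]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\MM}{\mathcal M}
\newcommand{\DD}{\mathcal D}
\newcommand{\Com}{\mathrm{Com}}

\title{Commensurability in Artin groups of spherical type\\ through double centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Cumplido and Paris. The first says that commensurability of Artin groups of spherical type is decided on their irreducible components. The second says that the irreducible ones commensurable with the group of type $A_n$ are those of types $A_n$, $B_n$ and, when $n=2$, $I_2(p)$. Both proofs rest on one elementary bound for the rank of abelian subgroups in a double centralizer. The second treats all Coxeter graphs together and needs no computer.
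\end{abstract}

\section{Introduction}

We first fix the terminology. Let $S$ be a finite set, and let an integer $m_{s,t}=m_{t,s}\ge 2$ be given for all distinct $s,t\in S$. The \emph{Coxeter graph} $\Gamma$ of these data has vertex set $S$ and an edge labeled $m_{s,t}$ between $s$ and $t$ whenever $m_{s,t}\ge 3$. Its \emph{Artin group} is
\[
A[\Gamma]=\langle\, S\mid \underbrace{sts\cdots}_{m_{s,t}}=\underbrace{tst\cdots}_{m_{s,t}}\ \text{ for } s\ne t\,\rangle .
\]
Adding the relations $s^2=1$ gives the \emph{Coxeter group} $W[\Gamma]$, and $\Gamma$ is of \emph{spherical type} when this group is finite. Every Coxeter graph below is of spherical type. The group $A[\Gamma]$ is the direct product of the Artin groups of the connected components of $\Gamma$. We write $\overline{A[\Gamma]}$ for the quotient of $A[\Gamma]$ by its center $Z(A[\Gamma])$.

By \citet{Coxeter}, the connected graphs of spherical type are the trees $A_n$ ($n\ge1$), $B_n$ ($n\ge2$), $D_n$ ($n\ge4$), $E_6$, $E_7$, $E_8$, $F_4$, $H_3$, $H_4$ and $I_2(p)$ ($p\ge5$). We use three features of this list. The graphs $D_n$ and $E_n$ have a vertex with three neighbors. The graphs $H_3$ and $H_4$ have an edge labeled~$5$. The graph $F_4$ is a path with labels $3,4,3$.

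Two groups are \emph{commensurable} when they have isomorphic finite index subgroups. The \emph{commensurator} $\Com(G)$ of a group $G$ consists of the isomorphisms between finite index subgroups of $G$, two of them being identified when they agree on a finite index subgroup. Commensurable groups have isomorphic commensurators.

\medskip
The theorems stated in Section~\ref{statements} are due to \citet{CP}. Their reduction to connected graphs goes through the uniqueness of certain direct product decompositions, and relies on an indecomposability theorem that \citet{Marin} obtained from the Zariski density of Krammer representations. They also sketch a route through quasi-isometric rigidity of products. To compare $A[\Gamma]$ with $A[A_n]$, they embed $\overline{A[\Gamma]}$ in the extended mapping class group of a punctured sphere. They then list its homomorphisms to a symmetric group, type by type and partly by computer, and look for generalized torsion in the kernels. Type $H_3$ needs a further argument. \citet{Soroko} adapted this method to separate $D_4$ from $F_4$ and $H_4$, and described the torsion of the groups $\overline{A[\Gamma]}$. The orders of torsion elements obstruct the embedding for some types, such as $E_8$ and $H_4$, but not for $D_4$, $E_7$, $F_4$ or $H_3$.

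We keep the embedding used by Cumplido and Paris, which comes from a theorem of Ivanov and Korkmaz, and replace what follows it by a direct geometric argument. The tool behind that argument also reproves the indecomposability in a few lines. Linear representations of Artin groups, orderability and lists of homomorphisms are no longer needed.

The idea of recognizing Dehn twists from centralizers and ranks of abelian subgroups belongs to \citet{Ivanov97}; see \citet{BM} for its use with Artin groups and punctured spheres. Double centralizers of parabolic subgroups were computed by \citet{GKLT} for braid groups and by \citet{AG} for all spherical types. We need a variant that is insensitive to taking powers, but only a bound on its rank, and we prove this bound directly.

\section{Statements}\label{statements}

The first statement is recalled for completeness, with its original proof.

\begin{proposition}[\citealp{CP}]\label{rank}
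Coxeter graphs with commensurable Artin groups have the same number of vertices.
\end{proposition}

\begin{proof}
This number is the cohomological dimension of the Artin group \citep[Proposition~3.1]{Paris04}, and a finite cohomological dimension is inherited by finite index subgroups.
\end{proof}

The next two theorems are proved in Sections~\ref{sec:reduction} and~\ref{sec:comparison}.

\begin{theorem}[\citealp{CP}]\label{reduction}
Let $\Gamma$ have connected components $\Gamma_1,\dots,\Gamma_p$, and let $\Omega$ have connected components $\Omega_1,\dots,\Omega_q$. The following are equivalent.
\begin{itemize}
\item[(1)] The groups $A[\Gamma]$ and $A[\Omega]$ are commensurable.
\item[(2)] We have $p=q$ and, after renumbering, each $A[\Gamma_i]$ is commensurable with $A[\Omega_i]$.
\end{itemize}
\end{theorem}

\begin{theorem}[\citealp{CP}]\label{classification}
Let $\Gamma$ be connected, with $n\ge2$ vertices.
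\begin{itemize}
\item[(1)] If $\Gamma$ is $B_n$ or $I_2(p)$, then $A[\Gamma]$ is commensurable with $A[A_n]$.
\item[(2)] If $\Gamma$ is $D_n$, $E_6$, $E_7$, $E_8$, $F_4$, $H_3$ or $H_4$, then $A[\Gamma]$ is not commensurable with $A[A_n]$.
\end{itemize}
\end{theorem}

The strategy is as follows. Proposition~\ref{key} bounds by $|X|$ the rank of an abelian subgroup in the double centralizer of a connected set $X$ of generators. For $|X|=1$, it shows that a generator cannot be spread over two direct factors, which gives Theorem~\ref{reduction}. It also shows that, in the mapping class group, each generator is a root of a power of a Dehn twist. For $|X|=2$, it shows that the curves of two adjacent generators lie in a disk with three punctures. Each generator thus singles out two punctures, and so has at most two neighbors. Finally, the labels are restricted because the mapping class group of that disk is $\Z/2*\Z/3$.

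We do not address the pairs $(D_n,E_n)$, $n\in\{6,7,8\}$, and $(F_4,H_4)$, which the works cited above leave open.

\section{A technical result on centralizers}\label{sec:technical}

Let $\Gamma$ have vertex set $S$, and put $n=|S|$, $A=A[\Gamma]$ and $G=\overline{A[\Gamma]}$. An element of $A$ and its image in $G$ are denoted by the same letter. For $X\subset S$, let $A_X$ and $W_X$ be the subgroups generated by $X$ in $A$ and in $W[\Gamma]$, and let $w_X$ be the longest element of $W_X$. We call $X$ \emph{connected} if it spans a connected subgraph. Let $A^+$ be the monoid generated by $S$ in $A$, and write $u\le_L v$ when $u^{-1}v\in A^+$. We use the following standard facts.

\begin{itemize}
\item[(A1)] \citep{BS,Deligne} The monoid $A^+$ has the same presentation as $A$. Hence all positive words for an element of $A^+$ involve the same set of letters, its \emph{support}. Each $X\subset S$ has a least upper bound $\Delta_X$ for $\le_L$, whose positive words are the reduced words for $w_X$. The element $\Delta_X^2$ is central in $A_X$, and each element of $A_X$ is $\Delta_X^{-2a}u$ for some $a\ge0$ and some positive word $u$ on $X$. If $\Gamma$ is connected, then $Z(A)$ is infinite cyclic, generated by an element $\delta\in\{\Delta_S,\Delta_S^2\}$.
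\item[(A2)] \citep[Proposition~3.1]{Paris04} The cohomological dimension of $A$ is $n$. In particular, $A$ does not contain $\Z^{n+1}$.
\item[(A3)] \citep[Corollary~5.3]{Paris97} An element of $A$ that commutes with a nonzero power of $s\in S$ commutes with $s$.
\end{itemize}

The first lemma gathers routine consequences; compare \citet[Section~3]{CP}.

\begin{lemma}\label{basic}
In Parts (2) to (5), assume that $\Gamma$ is connected.
\begin{itemize}
\item[(1)] If $A[\Gamma]$ and $A[\Omega]$ are commensurable, then so are $\overline{A[\Gamma]}$ and $\overline{A[\Omega]}$, and the graphs $\Gamma$ and $\Omega$ have the same number of connected components.
\item[(2)] The group $A$ is commensurable with $G\times\Z$.
\item[(3)] Two elements of $A$ commute as soon as their images in $G$ do.
\item[(4)] An element of $G$ that commutes with a nonzero power of $s\in S$ commutes with $s$. Hence finite index subgroups of $G$ have trivial centralizer.
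\item[(5)] If $X\subsetneq S$, then $A_X$ embeds in $G$.
\end{itemize}
\end{lemma}

\begin{proof}
A finite index subgroup $U$ of $A$ contains a nonzero power of each generator, so $Z(U)=U\cap Z(A)$ by (A3). Thus the rank of $Z(U)$ is the number of components of $\Gamma$, and $U/Z(U)$ is a finite index subgroup of $G$. This gives (1).

The homomorphism $\ell:A\to\Z$ sending each generator to $1$ is injective on $Z(A)=\langle\delta\rangle$. So $\ker\ell\times Z(A)$ has finite index in $A$, and $\ker\ell$ embeds in $G$ with finite index, which gives (2). Also, a central commutator is trivial, which gives (3). Part (4) follows from (3) and (A3). Finally, if $\Delta_X^{-2a}u=\delta^e$ with $a\ge0$, $e>0$ and $u$ positive, then $u$ has support $S$. This gives (5).
\end{proof}

The next lemma also follows from \citet[Theorem~2.2 and Lemma~4.6]{CGGW}. We give a direct proof, based on the usual ribbon element $r$ of that paper and of \citet{Paris97}.

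\begin{lemma}\label{noncommuting}
Let $T\subset S$ be connected, let $x,y\in T$ be distinct, and put $X=T\setminus\{y\}$ and $Y=T\setminus\{x\}$. Then $\Delta_X^a$ and $\Delta_Y^b$ do not commute for any $a,b\ne0$. In particular, nonzero powers of adjacent generators do not commute.
\end{lemma}

\begin{proof}
Write $\Delta_T=\Delta_Xr$, so that $r\ne1$ is a positive word on $T$. Words for $\Delta_T$ are reduced, and $\Delta_X$ can be written so as to end with any letter of $X$. Hence $r$ begins with $y$. For $u\in A^+$ we deduce
\[
y\le_L\Delta_Xu\ \Longrightarrow\ \Delta_T\le_L\Delta_Xu\ \Longrightarrow\ r\le_Lu\ \Longrightarrow\ y\le_Lu .
\]
Suppose that $\Delta_X^a\Delta_Y^b=\Delta_Y^b\Delta_X^a$, where we may take $a,b>0$. Then $y\le_L\Delta_X^a\Delta_Y^b$, and $a$ applications of these implications give $r\le_L\Delta_Y^b$. So the support of $r$ lies in $Y$, and $w_Tw_X$, which is the image of $r^{-1}$, lies in $W_Y$.

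As $T$ is connected, $W_T$ has a positive root $\beta$ in which every simple root has a positive coefficient. Elements of $W_X$ do not change the coefficient at $y$, so $w_X\beta$ is positive and $w_Tw_X\beta$ is negative. But elements of $W_Y$ do not change the coefficient at $x$. This is a contradiction.
\end{proof}

Say that $u$ and $v$ \emph{virtually commute} if $u^a$ and $v^b$ commute for some $a,b\ge1$. For $X\subset S$, let $Z_G(X)$ be the centralizer of $X$ in $G$, and define the \emph{virtual double centralizer}
\[
\DD(X)=\{u\in G\mid u \text{ virtually commutes with every element of } Z_G(X)\}.
\]
This set contains $X$ and is closed under taking powers.

\begin{proposition}\label{key}
Let $\Gamma$ be connected, and let $X\subsetneq S$ be non-empty and connected. If $u_1,\dots,u_r\in\DD(X)$ generate a free abelian group of rank $r$, then $r\le|X|$.
\end{proposition}

\begin{proof}
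Let $k=|X|$. Number the vertices $x_1,\dots,x_n$ so that the sets $X_j=\{x_1,\dots,x_j\}$ satisfy $X_k=X$ and are connected for $j\ge k$. For $k<j<n$, put
\[
z_j=\Delta_{X_j}^2,\qquad y_j=\Delta_{X_{j+1}\setminus\{x_j\}}^2 .
\]
The elements $\Delta_Y^2$ and $\Delta_{Y'}^2$ commute when $Y\subset Y'$. So the $z_j$ commute with each other, and $y_j$ commutes with $z_i$ for $i\ne j$. Moreover, $z_j$ and $y_j$ centralize $X$, because $X\subset X_{j-1}$. After raising all the $u_i$, $z_j$ and $y_j$ to a common positive power, we may therefore assume that each $u_i$ commutes with each $z_j$ and each $y_j$.

Suppose that $u_1^{d_1}\cdots u_r^{d_r}\,z_{k+1}^{e_{k+1}}\cdots z_{n-1}^{e_{n-1}}=1$ in $G$. The element $y_j$ commutes with all the factors other than $z_j^{e_j}$, hence with that one too. By Lemmas~\ref{basic}(3) and~\ref{noncommuting}, $e_j=0$. Then all the $d_i$ vanish as well. So $G$ contains $\Z^{r+n-k-1}$. The preimage of this subgroup in $A$ is abelian by Lemma~\ref{basic}(3), hence isomorphic to $\Z^{r+n-k}$. Now (A2) gives $r\le k$.
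\end{proof}

\begin{corollary}\label{rankone}
Let $\Gamma$ be connected with $n\ge2$, and let $s\in S$. If $u\in\DD(\{s\})$ has infinite order, then $s^a=u^b$ for some $a,b\ne0$.
\end{corollary}

\begin{proof}
The element $s$ has infinite order in $G$ by Lemma~\ref{basic}(5), and it lies in both $Z_G(\{s\})$ and $\DD(\{s\})$. So suitable powers of $s$ and $u$ commute, and by Proposition~\ref{key} they do not generate $\Z^2$.
\end{proof}

\section{Reduction to connected graphs}\label{sec:reduction}

The following lemma takes the place of the theorem of \citet{Marin} mentioned in the introduction.

\begin{lemma}\label{indecomposable}
Let $\Gamma$ be connected with at least two vertices. Let $H$ and $K$ be subgroups of $G=\overline{A[\Gamma]}$ that centralize each other and generate a finite index subgroup. Then $H$ or $K$ is trivial.
\end{lemma}

\begin{proof}
The group $H\cap K$ centralizes $HK$, so it is trivial by Lemma~\ref{basic}(4), and $HK=H\times K$. Let $s\in S$, and write $s^a=uv$ with $a\ge1$, $u\in H$ and $v\in K$. Each element of $Z_G(\{s\})$ has a positive power in $H\times K$. This power commutes with $uv$, hence with $u$ and with $v$. So $u,v\in\DD(\{s\})$. One of them has infinite order, and Corollary~\ref{rankone} shows that a nonzero power of $s$ lies in $H$ or in $K$.

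Nonzero powers of adjacent generators do not commute, so adjacent generators fall in the same factor. As $\Gamma$ is connected, every generator has a nonzero power in the same factor, say $H$. Then $K$ is trivial by Lemma~\ref{basic}(4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reduction}]
Clearly (2) implies (1). Assume (1). Number the components so that those with at least two vertices are $\Gamma_1,\dots,\Gamma_k$ and $\Omega_1,\dots,\Omega_l$. Put $G_i=\overline{A[\Gamma_i]}$ for $i\le k$ and $G_j'=\overline{A[\Omega_j]}$ for $j\le l$; these groups are infinite. By Lemma~\ref{basic}(1), we have $p=q$, and there are finite index subgroups $V_i\subset G_i$ and an injective homomorphism
\[
\varphi:V_1\times\cdots\times V_k\longrightarrow G_1'\times\cdots\times G_l'
\]
whose image has finite index.

For each $j$, the projections of $\varphi(V_1),\dots,\varphi(V_k)$ to $G_j'$ centralize each other and generate a finite index subgroup. By Lemma~\ref{indecomposable}, exactly one of them is non-trivial, say that of $\varphi(V_{f(j)})$. Since $\varphi$ is injective, $f:\{1,\dots,l\}\to\{1,\dots,k\}$ is onto, so $l\ge k$. By symmetry $l=k$, and $f$ is a bijection. Hence $\varphi(V_{f(j)})$ is a finite index subgroup of $G_j'$. By Lemma~\ref{basic}(2), $A[\Gamma_{f(j)}]$ and $A[\Omega_j]$ are commensurable. The remaining $p-k$ components on each side are single vertices, with Artin group $\Z$.
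\end{proof}

\section{Comparison with type $A_n$}\label{sec:comparison}

We begin with the commensurable cases, which are classical.

\begin{proof}[Proof of Theorem~\ref{classification}(1)]
By \citet{Brieskorn}, the kernel of $A[\Gamma]\to W[\Gamma]$ is the fundamental group of the complement of the complexified reflection hyperplanes. For $B_n$ and $A_n$, these complements are
\[
\{z\in\C^n\mid z_i\ne0,\ z_i\ne\pm z_j \text{ for } i\ne j\}\quad\text{and}\quad\{z\in\C^n\mid z_i\ne0,\ z_i\ne z_j \text{ for } i\ne j\}.
\]
Squaring the coordinates is a finite covering from the first to the second. So $A[B_n]$ and $A[A_n]$ are commensurable.

Let $\Gamma$ be a single edge labeled $p\ge3$, with ends $s$ and $t$, and put $x=\Delta_{\{s,t\}}$ and $y=st$. For odd $p$, we have $A[\Gamma]=\langle x,y\mid x^2=y^p\rangle$ and $\overline{A[\Gamma]}\simeq\Z/2*\Z/p$. For even $p$, we have $A[\Gamma]=\langle s,y\mid sy^{p/2}=y^{p/2}s\rangle$ and $\overline{A[\Gamma]}\simeq\Z*\Z/(p/2)$. All these quotients are commensurable with the free group of rank two, and Lemma~\ref{basic}(2) concludes.
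\end{proof}

Now let $n\ge3$, and let $\Sigma$ be the sphere with $n+2$ punctures. Let $\MM^*$ be its extended mapping class group, and $\MM$ the subgroup preserving the orientation. A \emph{curve} is an isotopy class of simple closed curves with at least two punctures on each side, and $T_c$ is the Dehn twist about the curve $c$. We use the following facts.

\begin{itemize}
\item[(M1)] \citep[Chapter~3]{FM} An element of $\MM^*$ commutes with a nonzero power of $T_c$ if and only if it lies in $\MM$ and fixes $c$. Nonzero powers of $T_c$ and $T_{c'}$ commute if and only if $c$ and $c'$ have disjoint representatives. The twists about $r$ distinct, pairwise disjoint curves generate $\Z^r$.
\item[(M2)] \citep{BLM,Ivanov92} Let $f\in\MM$ have infinite order. Its centralizer in $\MM$ is virtually cyclic if $f$ is pseudo-Anosov. Otherwise this centralizer preserves a non-empty finite set of curves, the canonical reduction system of $f$.
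\item[(M3)] (\citealp{Ivanov97,Korkmaz}; see \citealp[Sections~1 and~2]{CC}) The group $\overline{A[A_n]}$ is isomorphic to a finite index subgroup of $\MM^*$, and conjugation induces an isomorphism $\MM^*\to\Com(\MM^*)$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{classification}(2)]
Let $\Gamma$ be connected with $n\ge3$ vertices, and suppose that $A[\Gamma]$ is commensurable with $A[A_n]$. By Lemma~\ref{basic}(1) and (M3), there is an isomorphism between finite index subgroups of $G=\overline{A[\Gamma]}$ and of $\MM^*$. It extends to the homomorphism $G\to\Com(G)\simeq\Com(\MM^*)\simeq\MM^*$ given by conjugation, which is injective by Lemma~\ref{basic}(4). So we regard $G$ as a finite index subgroup of $\MM^*$. In particular, every twist has a nonzero power in $G$. Note also that $A_{\{s,t\}}$ embeds in $G$ for all $s,t\in S$, by Lemma~\ref{basic}(5).

\begin{claim}\label{twists}
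For each $s\in S$ there is a curve $c_s$ such that $s^a=T_{c_s}^b$ for some $a,b\ne0$. The element $s$ lies in $\MM$ and fixes $c_s$ and all the curves disjoint from it. For $s\ne t$, the curves $c_s$ and $c_t$ intersect if $s$ and $t$ are adjacent, and are distinct and disjoint otherwise.
\end{claim}

\noindent\emph{Proof of Claim~\ref{twists}.}
For any $t\ne s$, the elements $s^2$ and $\Delta_{\{s,t\}}^2$ lie in $\MM$ and commute. They generate $\Z^2$, since their supports differ. By (M2), the centralizer of $s^2$ in $\MM$ preserves a non-empty finite set of curves. Let $c_s$ be one of them. Each element of $Z_G(\{s\})$ has a positive power that lies in $\MM$ and fixes $c_s$, and so commutes with $T_{c_s}$. Thus a nonzero power of $T_{c_s}$ lies in $\DD(\{s\})$, and Corollary~\ref{rankone} gives the first assertion.

If $c$ equals $c_s$ or is disjoint from it, a nonzero power of $T_c$ lies in $G$ and commutes with $s^a$. It then commutes with $s$ by Lemma~\ref{basic}(4), and (M1) gives the second assertion. The third also follows from (M1): nonzero powers of adjacent generators do not commute, while non-adjacent generators generate $\Z^2$.

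\begin{claim}\label{disk}
If $s$ and $t$ are adjacent, then $c_s$ and $c_t$ lie in a disk $F$ with exactly three punctures, and both $s$ and $t$ preserve $F$.
\end{claim}

\noindent\emph{Proof of Claim~\ref{disk}.}
Put $c_s$ and $c_t$ in minimal position. Let $F$ be a regular neighborhood of $c_s\cup c_t$, together with those complementary disks that contain at most one puncture. Then $F$ is a sphere with $h$ holes and $d$ punctures, and $h+d\ge4$ because $c_s$ and $c_t$ intersect. Each hole contains at least two punctures of $\Sigma$. So the boundary of $F$ and a pants decomposition of $F$ provide $h+(h+d-3)$ distinct, pairwise disjoint curves of $\Sigma$.

An element $g\in Z_G(\{s,t\})$ lies in $\MM$ and fixes $c_s$ and $c_t$, by (M1). It is represented by a homeomorphism preserving the graph $c_s\cup c_t$, and a positive power of this homeomorphism fixes each oriented edge of the graph. That power is isotopic to the identity on $F$, by the Alexander method \citep[Section~2.3]{FM}. Hence the twists about the curves above have nonzero powers in $\DD(\{s,t\})$, and Proposition~\ref{key} gives
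\[
h+(h+d-3)\le2 .
\]
Taking $g=\Delta_{\{s,t\}}^2$, which has infinite order, we also see that $F\ne\Sigma$, that is, $h\ge1$. Therefore $h=1$ and $d=3$. By Claim~\ref{twists}, $s$ fixes both $\partial F$ and $c_s$, so it preserves $F$. The same holds for~$t$.

\medskip
By Claim~\ref{disk}, each $c_s$ bounds a disk with two punctures. This disk is unique because $n+2\ge5$. Let $P_s$ be its pair of punctures, which is preserved by $s$.

\begin{claim}\label{valence}
No vertex of $\Gamma$ has three neighbors.
\end{claim}

\noindent\emph{Proof of Claim~\ref{valence}.}
If $s$ and $t$ are adjacent, then $P_s$ and $P_t$ lie in a set of three punctures, so they meet. If $s$ and $t$ are distinct and non-adjacent, then $c_s$ and $c_t$ are distinct and disjoint, so $P_s\cap P_t=\emptyset$. As $\Gamma$ is a tree, the neighbors of $s$ give pairwise disjoint pairs, each of which meets $P_s$. There are at most two of them.

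\medskip
Call $s$ \emph{odd} if it exchanges the two punctures of $P_s$.

\begin{claim}\label{labels}
No edge of $\Gamma$ is labeled $5$. Both ends of an edge labeled $3$ are odd. Exactly one end of an edge labeled $4$ is odd.
\end{claim}

\noindent\emph{Proof of Claim~\ref{labels}.}
Let $s$ and $t$ be adjacent, and let $F$ be the disk of Claim~\ref{disk}. Restriction to $F$ maps $\langle s,t\rangle$ to the mapping class group of $F$, where the boundary is not required to be fixed pointwise. This group is $\overline{A[A_2]}\simeq\Z/2*\Z/3$. Its two factors are generated by rotations, which act on the three punctures as a transposition and as a $3$-cycle, respectively. The images $\sigma$ and $\tau$ of $s$ and $t$ do not commute, because they have powers that are nonzero powers of twists about intersecting curves of $F$.

Put $e=m_{s,t}$ if $m_{s,t}$ is odd, and $e=m_{s,t}/2$ otherwise. Then $(st)^e$ commutes with $s$ and $t$. Non-trivial elements of $\Z/2*\Z/3$ have cyclic centralizers, so $(\sigma\tau)^e=1$. Since $\sigma\tau\ne1$, it is conjugate to a non-trivial element of one of the two factors. This excludes $m_{s,t}=5$. It also shows that $st$ acts on the punctures of $F$ as a $3$-cycle if $m_{s,t}=3$, and as a transposition if $m_{s,t}=4$. Each of $s$ and $t$ acts on these punctures as a transposition if it is odd, and trivially otherwise. The claim follows.

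\medskip
Claim~\ref{valence} excludes $D_n$, $E_6$, $E_7$ and $E_8$, and Claim~\ref{labels} excludes $H_3$ and $H_4$. In $F_4$, each end of the edge labeled $4$ also lies on an edge labeled $3$. Both ends would then be odd, so Claim~\ref{labels} excludes $F_4$ as well.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem[Ajbal and Godelle(2016)]{AG}
O.~Ajbal and E.~Godelle. Double centralizers in Artin--Tits groups. arXiv:1605.07097, 2016.

\bibitem[Bell and Margalit(2007)]{BM}
R.~W. Bell and D.~Margalit. Injections of Artin groups. \emph{Comment. Math. Helv.} 82 (2007), 725--751.

\bibitem[Birman et~al.(1983)]{BLM}
J.~S. Birman, A.~Lubotzky and J.~McCarthy. Abelian and solvable subgroups of the mapping class groups. \emph{Duke Math. J.} 50 (1983), 1107--1120.

\bibitem[Brieskorn(1971)]{Brieskorn}
E.~Brieskorn. Die Fundamentalgruppe des Raumes der regul\"aren Orbits einer endlichen komplexen Spiegelungsgruppe. \emph{Invent. Math.} 12 (1971), 57--61.

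\bibitem[Brieskorn and Saito(1972)]{BS}
E.~Brieskorn and K.~Saito. Artin-Gruppen und Coxeter-Gruppen. \emph{Invent. Math.} 17 (1972), 245--271.

\bibitem[Charney and Crisp(2005)]{CC}
R.~Charney and J.~Crisp. Automorphism groups of some affine and finite type Artin groups. \emph{Math. Res. Lett.} 12 (2005), 321--333.

\bibitem[Coxeter(1935)]{Coxeter}
H.~S.~M. Coxeter. The complete enumeration of finite groups of the form $R_i^2=(R_iR_j)^{k_{ij}}=1$. \emph{J. London Math. Soc.} 10 (1935), 21--25.

\bibitem[Cumplido et~al.(2019)]{CGGW}
M.~Cumplido, V.~Gebhardt, J.~Gonz\'alez-Meneses and B.~Wiest. On parabolic subgroups of Artin--Tits groups of spherical type. \emph{Adv. Math.} 352 (2019), 572--610.

\bibitem[Cumplido and Paris(2022)]{CP}
M.~Cumplido and L.~Paris. Commensurability in Artin groups of spherical type. \emph{Rev. Mat. Iberoam.} 38 (2022), 503--526. arXiv:1904.09461.

\bibitem[Deligne(1972)]{Deligne}
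P.~Deligne. Les immeubles des groupes de tresses g\'en\'eralis\'es. \emph{Invent. Math.} 17 (1972), 273--302.

\bibitem[Farb and Margalit(2012)]{FM}
B.~Farb and D.~Margalit. \emph{A primer on mapping class groups}. Princeton University Press, 2012.

\bibitem[Garber et~al.(2013)]{GKLT}
D.~Garber, A.~Kalka, E.~Liberman and M.~Teicher. Double centralizers of parabolic subgroups of braid groups. arXiv:1310.0936, 2013.

\bibitem[Ivanov(1992)]{Ivanov92}
N.~V. Ivanov. \emph{Subgroups of Teichm\"uller modular groups}. Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.

\bibitem[Ivanov(1997)]{Ivanov97}
N.~V. Ivanov. Automorphisms of complexes of curves and of Teichm\"uller spaces. \emph{Internat. Math. Res. Notices} 1997, no.~14, 651--666.

\bibitem[Korkmaz(1999)]{Korkmaz}
M.~Korkmaz. Automorphisms of complexes of curves on punctured spheres and on punctured tori. \emph{Topology Appl.} 95 (1999), 85--111.

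\bibitem[Marin(2007)]{Marin}
I.~Marin. Sur les repr\'esentations de Krammer g\'en\'eriques. \emph{Ann. Inst. Fourier} 57 (2007), 1883--1925.

\bibitem[Paris(1997)]{Paris97}
L.~Paris. Parabolic subgroups of Artin groups. \emph{J. Algebra} 196 (1997), 369--399.

\bibitem[Paris(2004)]{Paris04}
L.~Paris. Artin groups of spherical type up to isomorphism. \emph{J. Algebra} 281 (2004), 666--678.

\bibitem[Soroko(2021)]{Soroko}
I.~Soroko. Artin groups of types $F_4$ and $H_4$ are not commensurable with that of type $D_4$. \emph{Topology Appl.} 300 (2021), 107770.

\end{thebibliography}

\end{document}
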